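\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The closure of nilpotents in simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L35, 47A58}
\keywords{Nilpotent elements, $\Z$-stability, purely infinite $C^*$-algebras, determinants}

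\begin{abstract}
We describe the norm closure of the nilpotent elements in every unital simple
separable exact $\Z$-stable $C^*$-algebra and in every unital purely infinite
simple $C^*$-algebra. This extends the Apostol--Foia\c s--Voiculescu theorem
to all unital classifiable $C^*$-algebras. In the presence of traces, the
index condition of that theorem is replaced by two determinant conditions.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a separable infinite-dimensional Hilbert space. Halmos
\cite{Halmos} asked for a description of the norm closure of the nilpotents
in $B(H)$. Apostol, Foia\c s and Voiculescu \cite{AFV} proved that $T$ lies in
this closure exactly when its spectrum and essential spectrum are connected
and contain $0$, and every semi-Fredholm $T-\lambda$ has index zero.

The problem makes sense in any $C^*$-algebra. T.~Shulman \cite{Shulman} showed
that limits of nilpotents with non-zero spectrum exist precisely in the
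algebras that are not type I, and asked when non-zero normal limits exist. The
answer to Halmos's problem is known for the Calkin algebra
\cite[Theorem 5.34]{Herrero}. Skoufranis \cite{Skoufranis} determined the
\emph{normal} limits of nilpotents in unital purely infinite simple algebras.
He also constructed non-zero normal limits in UHF algebras, where the trace
creates further obstructions. We know of no earlier description of the whole
closure in an infinite-dimensional separable simple unital $C^*$-algebra, even
in the CAR algebra.

Here we give one for a class containing all the unital algebras of the Elliott
classification programme. Write $\Z$ for the Jiang--Su algebra, $T(\A)$ for
the tracial states of $\A$, and $\Delta_\tau$ for the Fuglede--Kadison
determinant. Let $SL(\A)$ be the group of invertibles with trivial $K_1$-class
and trivial de la Harpe--Skandalis determinant (see Section~\ref{det}).

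\medskip
{\bf Theorem A.} {\it Let $\A$ be a unital simple separable exact $\Z$-stable
$C^*$-algebra. An element $x\in\A$ is a norm limit of nilpotents if and only if
\begin{enumerate}
\item $\sigma(x)$ is connected and contains $0$, and $x-\lambda$ is neither
left nor right invertible for $\lambda\in\sigma(x)$;
\item $1-x/\lambda\in SL(\A)$ for all $\lambda\notin\sigma(x)$;
\item $\Delta_\tau(x-\lambda)\ge|\lambda|$ for all $\lambda\in\C$ and
$\tau\in T(\A)$.
\end{enumerate}}
\medskip

Nothing is assumed about nuclearity, projections or the size of $T(\A)$. If
there are traces, the second half of (1) is automatic. If there are none, then
$\A$ is purely infinite, and in that case $\Z$-stability is not needed.

\medskip
{\bf Theorem B.} {\it Let $\A$ be a unital purely infinite simple
$C^*$-algebra. An element $x\in\A$ is a norm limit of nilpotents if and only
if it satisfies {\rm(1)} and $[x-\lambda]=0$ in $K_1(\A)$ for all
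$\lambda\notin\sigma(x)$.}
\medskip

Condition (2) contains an obstruction that has no counterpart in $B(H)$: there
are two normal elements of $\Z$ with the same spectrum and spectral measure,
exactly one of which is a limit of nilpotents (Remark~\ref{example}).

The proof has three parts. Condition (3) gives approximation by nilpotents in
measure. Condition (2) lets us exchange an error that is small in measure for
one that is small in norm, at the price of adding a normal direct summand of
small rank. Condition (1) lets $x$ absorb that summand.

Several tools are borrowed. The first part rests on the Haagerup--Schultz
theorem \cite{HS2}. Separating the tracial and $K$-theoretic problems by an
ideal of tracially small sequences follows \cite{Schafhauser,CGSTW}. The
slowly varying weighted shifts go back to Berg \cite{Berg}, and the
realization and cascade formulas come from linear systems theory \cite{BGK}.

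\section{Preliminaries}

We write $\Nil$ for the set of nilpotents, $\K$ for the compact operators,
$|y|=(y^*y)^{1/2}$, and $\her(b)$ for the hereditary subalgebra generated by
$b\ge0$. The closed $r$-neighbourhood of $\Sigma\subset\C$ is $\Sigma^r$.
Traces are extended to $\A\otimes\K$ without normalization, and
$d_\tau(b)=\lim_k\tau(b^{1/k})$.

\subsection{Determinants}\label{det}
For $\tau\in T(\A)$ put
$\Delta_\tau(y)=\lim_{\epsilon\downarrow0}\exp\frac12\tau(\log(y^*y+\epsilon))$.
This function is multiplicative and upper semicontinuous. The function
$z\mapsto\log\Delta_\tau(y_0+zy_1)$ is subharmonic or identically $-\infty$,
and $\log\Delta_\tau(y-\lambda)=\int\log|w-\lambda|\,d\mu_y(w)$, where $\mu_y$
is the Brown measure \cite{Brown}. The determinant and Brown measure of a
block triangular operator are those of its block diagonal part
\cite[Proposition 2.24]{HS1}.

An invertible $g\in\A$ belongs to $SL(\A)$ if for every $\epsilon>0$ there are
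$N$ and $a_1,\dots,a_k\in M_N(\A)$ with
\[
g\oplus1_{N-1}=e^{a_1}\cdots e^{a_k},\qquad
|\tau(a_1+\dots+a_k)|<\epsilon\quad(\tau\in T(\A)).
\]
This is a relatively closed normal subgroup of $GL(\A)$ on which every
$\Delta_\tau$ equals $1$. It contains $1+\Nil$, since traces vanish on
nilpotents. If $T(\A)=\emptyset$, it is the kernel of $GL(\A)\to K_1(\A)$.

For a piecewise smooth path $g_t$ of invertibles, the integral
$\int\tau(g_t^{-1}\dot g_t)\,dt$ is invariant under homotopies fixing the
endpoints \cite{dlHS}. If it vanishes for all $\tau$ and one endpoint lies in
$SL(\A)$, then so does the other, as one sees by subdividing the path.

Let $\Sigma\subset\C$ be compact and connected with $0\in\Sigma$. We call $x$
\emph{$\Sigma$-admissible} if $\sigma(x)\subset\Sigma$, if
$1-x/\lambda\in SL(\A)$ for $\lambda\notin\Sigma$, and if (3) holds.
Similarities preserve this property.

\subsection{The Haagerup--Schultz theorem}
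The following is \cite[Theorems 1.1 and 8.1]{HS2}. It is stated there for
factors; for the extension see \cite[Introduction]{DSZ}.

\begin{theorem}[Haagerup, Schultz]\label{HS}
Let $\M$ be a diffuse von Neumann algebra with a faithful normal tracial
state, and let $x\in\M$. For each Borel set $B\subset\C$ there is a projection
$p\in\M$ with $xp=pxp$ such that the Brown measures of the compressions of $x$
to $p$ and $1-p$ are concentrated on $B$ and $\C\setminus B$, respectively. If
$\mu_x$ is supported in $\{|z|\le\delta\}$, then $|x^j|^{1/j}$ converges
strongly to an operator of norm at most $\delta$.
\end{theorem}

\subsection{$\Z$-stable algebras}
Let $\A$ be as in Theorem A. We use three facts.
\begin{itemize}
\item[(Z1)] $\Z$ is simple, has a unique trace, and $\Z\cong\Z\otimes\Z$.
There are isomorphisms $\theta_k:\A\otimes\Z\to\A$ with
$\theta_k(y\otimes1)\to y$ for all $y$ \cite{JS,TW}.
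\item[(Z2)] $C([0,1]^d)$ embeds unitally in $\Z$ so that the trace restricts
to Lebesgue measure \cite[Theorem 2.1]{Rordam}.
\item[(Z3)] Either $\A$ is purely infinite, or it has traces, stable rank one
and strict comparison \cite{Rordam}. In the latter case, if
$a,b\in(\A\otimes\K)_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau$, then
$a=z^*z$ with $zz^*\in\her(b)$ \cite[Theorem 3]{CEI}.
\end{itemize}
By (Z1), replacing $\A$ by $\A\otimes\Z$ and $y$ by $y\otimes1$ does not
change $\dist(y,\Nil)$. It also preserves admissibility. We call this
\emph{tensoring with $\Z$}.

From now on $\A$ is either as in Theorem A with $T(\A)\ne\emptyset$ (the
\emph{tracial case}), or as in Theorem B (the \emph{infinite case}).

\subsection{Convergence in measure}
Put $\|y\|_\tau=\tau(\log(1+|y|))$. The $s$-number inequalities of \cite{FK}
show that $\|\cdot\|_\tau$ is subadditive and that
$\|ayb\|_\tau\le\max(1,\|a\|)\max(1,\|b\|)\|y\|_\tau$. Also
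$\|y\|_\tau\le\tau(|y|)\le\|y\|_2$.

We say that $y_i\to0$ \emph{in measure} if
$\sup_\tau d_\tau((|y_i|-\epsilon)_+)\to0$ for every $\epsilon>0$. This holds
if $\sup_\tau\|y_i\|_\tau\to0$. Limits in measure respect sums and products.

Let $\J$ consist of the bounded sequences in $\A\otimes\K$ that tend to $0$ in
measure, and let $\J_0$ consist of those with
$\sup_\tau d_\tau(|y_i|)\to0$. Both are ideals in
$\ell^\infty(M(\A\otimes\K))$; the first is closed, and the second is dense in
the first. In the infinite case both equal $\ell^\infty(\A\otimes\K)$. We
regard $\A$ as a corner of $\A\otimes\K$.

In both cases, if $E$ is a positive matrix over $\J_0$ and $0\ne c\in\A_+$,
then for large $i$
\begin{equation}\label{embed}
E_i=z^*z\quad\text{for some $z$ with }zz^*\in\her(c).
\end{equation}
In the tracial case this is (Z3), because $\inf_\tau d_\tau(c)>0$. In the
infinite case, $\her(c)$ contains infinitely many orthogonal projections
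equivalent to $1$.

\section{Proof of Theorems A and B}

\subsection{Approximation in measure}

\begin{lemma}\label{small}
In the setting of Theorem~\ref{HS}, suppose $\mu_x$ is supported in
$\{|z|\le\delta\}$, where $\delta>0$. Then $\|x-n\|_2\le3\delta$ for some $n$
that is strictly upper triangular with respect to a finite partition of $1$
into projections.
\end{lemma}

\begin{proof}
Put $y=x/(2\delta)$ and $G_j=\sum_{i<j}|y^i|^2$. By Theorem~\ref{HS},
$\tau\log(1+|y^j|^2)=o(j)$. Since $G_{km}\le\|G_m\|\sum_{i<k}|y^{im}|^2$, we
get $\tau\log G_{km}\le Cm+o(m)$ for each fixed $k$, with $C$ independent of
$k$. Hence $\liminf_j j^{-1}\tau\log G_j=0$.

The elements $H_j=G_j^{-1/2}G_{j+1}G_j^{-1/2}$ satisfy
$1\le H_j\le1+\|y\|^2$ and $\tau\log H_j=\tau\log G_{j+1}-\tau\log G_j$. So
$\tau(H_j)<2$ for some $j$. As $y^*G_jy\le G_{j+1}$, the element $S=G_j^{1/2}$
satisfies $\|SxS^{-1}\|_2<3\delta$. After a small perturbation we may assume
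$S=\sum s_iq_i$ with projections $q_i$ and $0<s_1<\dots<s_k$. Then
$n=\sum_{i<l}q_ixq_l$ satisfies
\[
\|x-n\|_2^2=\sum_{i\ge l}\|q_ixq_l\|_2^2\le\|SxS^{-1}\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{jensen}
Let $\M$ be a type ${\rm II}_1$ von Neumann algebra with a faithful normal
tracial state $\tau$, and let $x\in\M$. Suppose that, for every non-zero
central projection $z$, the Brown measure $\mu$ of $zx$ in $z\M$ satisfies
\begin{equation}\label{J}
\int\log|\lambda-w|\,d\mu(w)\ge\log|\lambda|\qquad(\lambda\in\C).
\end{equation}
Then $\inf_{n\in\Nil}\|x-n\|_\tau=0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Repeated use of Theorem~\ref{HS} makes $x$ upper triangular
with respect to projections $p_l$, with the Brown measure of $p_lxp_l$
supported in a disc of radius $\delta$ and centre $\alpha_l$.
Lemma~\ref{small} then gives $y=D+U$ with $\|x-y\|_2\le3\delta$, where
$D=\sum\alpha_lp_l$ and $U$ is strictly upper triangular with respect to a
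refinement $q_1,\dots,q_k$ of $(p_l)$.

Fix $\kappa>0$. Cut $\M$ by finitely many central projections, on each of
which the centre-valued traces of the $q_m$ oscillate by at most $\kappa$. It
suffices to approximate $y$ on each piece, with its normalized trace, by a
nilpotent to within $3\delta+C\kappa$. Here $C$ denotes constants that do not
depend on $\kappa$ or on the piece. We work on one piece.

Let $\nu$ be the convolution of $\mu$ with normalized area on
$\{|z|\le\delta\}$. It has bounded density and satisfies \eqref{J}. Its
$L^1$-transport distance from the distribution of $D$ is at most $2\delta$.

For large $N$ choose points $w_1,\dots,w_N$ in a fixed bounded set, at mutual
distances at least $cN^{-1/2}$, whose empirical measures converge to $\nu$.
(In each square $Q$ of a grid of side $N^{-1/4}$, take $N\nu(Q)+O(1)$ points
of a lattice of mesh $cN^{-1/2}$, with $c$ small.) For fixed $r>0$ we have,
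uniformly in $j$,
\[
\frac1N\sum_{l\ne j}\log\max(|w_j-w_l|,r)\ge\log|w_j|-o(1),\qquad
\frac1N\sum_{l\ne j}\log^+\frac r{|w_j-w_l|}=O(r^2).
\]
The first estimate follows from \eqref{J} for $\nu$, and the second from the
separation. Hence, with $P(\lambda)=\prod(\lambda-w_j)$, the numbers
$c_j=w_j^N/P'(w_j)$ satisfy $\max|c_j|\le e^{o(N)}$. Let $F$ be the rank one
matrix all of whose columns equal $(c_j)_j$. Then
\[
\det(\lambda-\diag(w_j)+F)=P(\lambda)\Bigl(1+\sum_j\frac{c_j}{\lambda-w_j}\Bigr)
=\lambda^N,
\]
so $\diag(w_j)-F$ is nilpotent.

Choose a unital copy of $M_N(\C)$ such that all but $k\kappa N+k$ of its
diagonal matrix units $e_j$ lie under one of the $q_m$. Let $e$ be the sum of
those that do. After renumbering the $w_j$, the elements $D'=\sum w_je_j$ and
$y'=D'+eUe$ satisfy $\tau(|y-y'|)\le2\delta+C\kappa+o(1)$.

The equation $SD'-D'S=eUeS$ has a unipotent solution, upper triangular with
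respect to $q_1e,\dots,q_ke,1-e$, which is found one block diagonal at a time.
Each of the at most $k$ steps divides entries by numbers $w_j-w_l$ with
$j\ne l$. So $\|S^{\pm1}\|$ is bounded by a power of $N$, and $y'=SD'S^{-1}$.
Therefore $y'-SFS^{-1}$ is nilpotent. The element $SFS^{-1}$ has norm at most
$e^{o(N)}$ and support of trace at most $1/N$, so $\|SFS^{-1}\|_\tau=o(1)$.
\end{proof}

These nilpotents may have very large norms and resolvents. The following
inequality allows us to correct both by a similarity. Here $dm$ is normalized
arc length.

\begin{lemma}\label{maximal}
Let $\Phi$ be an $\A$-valued function holomorphic near the closed unit disc,
and put $G=\int_{|z|=1/2}|\Phi|^2\,dm$. For every $\tau\in T(\A)$,
\[
\log(8/5)\;d_\tau((G-1)_+)\le\int_{|z|=1}\tau\log(1+|\Phi|^2)\,dm .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\sum\Phi_jz^j$, with $\Phi_j=0$ for $j<0$. Put
$T_L=(2^{-j}\Phi_{j-k})_{0\le j,k<L}$ and $X_L=T_L^*T_L$. Let $W_L$ be the
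$L\times L$ Toeplitz matrix with symbol $1+|\Phi|^2$, so that $1+X_L\le W_L$.

The lower right corners of size $L-1$ of these two matrices are
$1+X_{L-1}/4$ and $W_{L-1}$. Schur complements are monotone. Writing $\Tr$ for
the extension of $\tau$ to matrices, we obtain
\[
\Tr\log(1+X_L)-\Tr\log(1+X_{L-1}/4)\le\Tr\log W_L-\Tr\log W_{L-1}.
\]
Since $T_{L-1}$ is a corner of $T_L$, the left side is at least
\[
\Tr\log\frac{1+X_L}{1+X_L/4}\ge\log(8/5)\,d_\tau((X_L-1)_+)
\ge\log(8/5)\,d_\tau((G_L-1)_+).
\]
Here $G_L=\sum_{j<L}4^{-j}|\Phi_j|^2$ is the first diagonal entry of $X_L$,
and it increases to $G$ in norm.

Finally, $L^{-1}\Tr\log W_L\to\int\tau\log(1+|\Phi|^2)\,dm$. This is the
elementary form of Szeg\H o's theorem: it is immediate for polynomials in
place of $\log$ and trigonometric polynomial symbols, and it extends by
uniform approximation. Averaging over $L$ proves the lemma.
\end{proof}

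\begin{proposition}\label{tracial}
In the tracial case, let $x$ be $\Sigma$-admissible and lie in a hereditary
subalgebra $\B\subset\A$. Let $r>0$. After tensoring with $\Z$, there is a
bounded sequence of nilpotents $n_i\in\B\otimes\Z$ such that $n_i\to x$ in
measure and
\[
\sup_i\sup_{\lambda\notin\Sigma^r}\|(\lambda-n_i)^{-1}\|<\infty .
\]
\end{proposition}

\begin{proof}
We may assume $\B\ne0$. Fix $\tau$. The weak closure $\M$ of $\pi_\tau(\B)$ is
a corner of $\pi_\tau(\A)''$, hence of type ${\rm II}_1$. Condition (3),
applied to the normalizations of the traces $\tau(z\,\cdot)$ with $z$ central,
gives the hypothesis of Lemma~\ref{jensen}.

Every nilpotent $n\in\M$ has the form $\sum_{j<l}q_jnq_l$ with orthogonal
projections $q_j$. By Kaplansky's theorem, approximate $\sum jq_j$ and $n$,
boundedly and $*$-strongly, by elements $h=h^*$ and $y$ of $\B$. Take
disjointly supported continuous functions $f_j$ with $f_j(j)=1$ and
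$f_j(0)=0$. Then $\sum_{j<l}f_j(h)yf_l(h)$ is a nilpotent of $\B$ close to $n$
in $2$-norm.

Thus the continuous affine functions $\tau\mapsto\|x-n\|_\tau$, for
$n\in\B\cap\Nil$, have pointwise infimum $0$. Given $\epsilon>0$, some convex
combination $\sum t_j\|x-n_j\|_\tau$ is less than $\epsilon$ on all of
$T(\A)$. Otherwise the Hahn--Banach theorem would give a probability measure
on $T(\A)$ at whose barycentre all these functions are at least $\epsilon$.
Divide $[0,1]$ into intervals of lengths $t_j$. On the $j$th interval put
$n(t)=\varphi_j(t)n_j$, where $0\le\varphi_j\le1$ vanishes at the endpoints
and equals $1$ on most of the interval. By (Z2) this defines a nilpotent of
$\B\otimes\Z$. So, after tensoring with $\Z$, we have nilpotents
$n_i\in\B\otimes\Z$ with $\sup_\tau\|x-n_i\|_\tau\to0$.

We now drop the index $i$. For $\lambda\notin\Sigma$ put
\[
g=(x-n)(\lambda-x)^{-1},\qquad F=1+g=(\lambda-n)(\lambda-x)^{-1},\qquad
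\Phi(\lambda)=(n-x)(\lambda-n)^{-1}.
\]
Then $\Phi=-gF^{-1}$, and $\Delta_\tau(F)=1$ by admissibility. For
$t,\kappa>0$,
\[
\tau\log(1+t^2|\Phi|^2)=\tau\log(|F|^2+t^2|g|^2)
\le\kappa+\tau\log\bigl(1+(\kappa^{-1}+t^2)|g|^2\bigr).
\]
Hence the left side tends to $0$ as $i\to\infty$, uniformly in $\tau$ and
locally uniformly in $\lambda\notin\Sigma$.

Let $\Gamma$ be a cycle in $\Sigma^{r/2}\setminus\Sigma$ with winding number
$1$ about $\Sigma$ and $0$ about points outside $\Sigma^{r/2}$. Put
$G=\int_\Gamma|\Phi(\mu)|^2|d\mu|$. Cover $\Gamma$ by finitely many small
discs whose fourfold enlargements have closures disjoint from $\Sigma$. On
each small disc, subharmonicity bounds $|\Phi(\mu)|^2$ by three times the mean
of $|\Phi|^2$ over the circle of double radius. Lemma~\ref{maximal}, applied
to $t\Phi$ for every $t$, shows that $G\to0$ in measure. With
$S=(1+G)^{1/2}$, the nilpotents $SnS^{-1}\in\B\otimes\Z$ therefore tend to $x$
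in measure.

It remains to bound them and their resolvents. In a faithful representation,
\[
\|S\xi\|^2=\|\xi\|^2+\int_\Gamma\|\Phi(\mu)\xi\|^2|d\mu|.
\]
The function $\Phi$ is a polynomial in $1/\mu$ without constant term, with
residue $n-x$. Cauchy's formula thus gives $\|(n-x)\xi\|\le C\|S\xi\|$, and
$\|\Phi(\lambda)\xi\|\le C\|S\xi\|$ for $\lambda\notin\Sigma^r$, with $C$
independent of $i$ and $\lambda$. The identities
\begin{gather*}
\Phi(\mu)n=\mu\Phi(\mu)-(n-x),\qquad
(\lambda-n)^{-1}=(\lambda-x)^{-1}(1+\Phi(\lambda)),\\
\Phi(\mu)(\lambda-n)^{-1}=\frac{\Phi(\mu)-\Phi(\lambda)}{\lambda-\mu}
\end{gather*}
now give $\|Sn\xi\|\le C'\|S\xi\|$ and
$\|S(\lambda-n)^{-1}\xi\|\le C'\|S\xi\|$. So the elements $SnS^{-1}$ have all
the required properties.
\end{proof}

\subsection{The determinant condition}

\begin{lemma}\label{K1}
In the tracial case, let $g_i\in SL(\A)$ satisfy
$\sup_i\|g_i^{\pm1}\|<\infty$ and $g_i\to1$ in measure. Then
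$1+(g_i-1)_i\in1+\J$ is a finite product of exponentials of elements of $\J$.
\end{lemma}

\begin{proof}
We have $(\log|g_i|)_i\in\J$ and $\tau(\log|g_i|)=0$, so we may assume the
$g_i$ are unitary. Finitely many indices can be treated separately. It
therefore suffices to prove the following, where $C$ denotes absolute
constants.

\emph{If $u\in SL(\A)$ is unitary, $\delta>0$ is small and
$\sup_\tau\tau(|u-1|)\le\delta$, then $u\oplus1$ is a product of $14$
exponentials $e^a$ with $\|a\|\le2\pi$ and $\sup_\tau\tau(|a|)\le C\delta$.}

Apply (Z1) and (Z2) to $u\otimes e^{i\delta t}$, $t\in[0,1]$. This gives
$u=e^cu'$, where $\|c\|\le C\delta$ and $u'$ is a unitary whose spectral
measures have density at most $1/\delta$ for every trace. Let $f_m$ be a
continuous real function on the circle with $|f_m|\le|\arg|$, equal to $\arg$
outside an arc of length $1/m$ about $-1$. Put $h_m=f_m(u')$ and
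$w_m=e^{-ih_m}u'$. Then $\tau(|h_m|)\le C\delta$ and $w_m\to1$ in measure.

Put $J=\J\cap\ell^\infty(\A)$ and $Q=\ell^\infty(\A)/J$, so that
$w=(w_m)\in1+J$. Since $u\in SL(\A)$, we can write
$w\oplus1=e^{b_1}\cdots e^{b_k}$ over $\ell^\infty(\A)$, with
$|\tau(\sum_jb_{j,m})|\le C\delta$ for all $m$ and $\tau$. The path
$e^{tb_1}\cdots e^{tb_k}$ maps to a loop over $Q$. By Bott periodicity this
loop is stably homotopic to $e^{2\pi itP}e^{-2\pi itP'}$ for some projections
$P,P'$ over $Q$. By homotopy invariance of the determinant,
$|\rho(P)-\rho(P')|\le C\delta$ for every trace $\rho$ on $Q$ of the form
$\lim_{m\to\omega}\tau_m$, with $\omega$ a free ultrafilter.

Projections over $Q$ have strict comparison with respect to these traces.
Indeed, if $p_m,q_m$ are positive contractive lifts of two projections whose
traces differ by at least a positive constant, apply (Z3) to $(2q_m-1)_+$ and
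$(2p_m-1)_+$ for large $m$. By (Z2) there is a projection $R\in Q$ with
$\rho(R)=2C\delta$ for all $\rho$. Then $P'\precsim P\oplus R$, and so
$[P]-[P']=[P'']-[R]$ with $\rho(P'')\le3C\delta$. We may thus assume that $P$
and $P'$ both have traces at most $3C\delta$.

Lift $P,P'$ to positive contractions $p,p'$. By homotopy lifting, the unitary
\[
v=(w\oplus1)e^{2\pi ip'}e^{-2\pi ip}
\]
is connected to $1$ in the unitary group of $1+M_N(J)$, for some $N$.

We shorten the connecting path by the trick of \cite{Phillips}. Choose points
$v=v_0,\dots,v_L=1$ on it, with consecutive distances less than $1/2$. Then
\[
v\oplus1_{2LN}=\Bigl(\bigoplus_{j=0}^{L-1}(v_j\oplus v_{j+1}^*)\oplus1\Bigr)
\Bigl(1\oplus\bigoplus_{j=1}^L(v_j\oplus v_j^*)\Bigr).
\]
The first factor is within $1/2$ of $\bigoplus(v_j\oplus v_j^*)\oplus1$. The
usual rotation joins each $v_j\oplus v_j^*$ to $1$ by a path of length at most
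$\pi$ in $1+M_{2N}(J)$. Hence $v\oplus1$ is a product of ten exponentials of
contractions in a matrix algebra over $J$. Evaluate at a large $m$ and use
$u=e^ce^{ih_m}w_m$ to obtain the claim.
\end{proof}

\subsection{From measure to norm}
We first construct nearly normal nilpotent matrices that have holomorphic
approximate eigenvectors. The point is that $c$ below does not depend on
$\kappa$.

\begin{lemma}\label{matrices}
Let $\Sigma$ be compact and connected with $0\in\Sigma$, and let $\eta>0$.
There are an open set $V\supset\Sigma$ and a constant $c$ with the following
property. For every $\kappa>0$ there exist a continuous path
$\beta:[0,1]\to M_N(\C)$ of nilpotents with $\beta(0)=0$, paths
$\gamma_1,\dots,\gamma_N$ in $\Sigma^\eta$ starting at $0$, a holomorphic
function $h:V\to\C^N$ and a row vector $\ell$, such that
\begin{gather*}
\|\beta(t)-\diag(\gamma_j(t))\|\le2\eta,\qquad\|\ell\|\le c,\\
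\ell h(\lambda)=1,\qquad\|h(\lambda)\|\le c,\qquad
\|(\beta(1)-\lambda)h(\lambda)\|\le\kappa\qquad(\lambda\in V).
\end{gather*}
\end{lemma}

\begin{proof}
The open $\eta$-neighbourhood $\Omega$ of $\Sigma$ is connected. Hilbert's
lemniscate theorem \cite[Theorem 5.5.8]{Ransford}, in the variable
$1/\lambda$, gives a polynomial $P$ with $\sup|P(1/\lambda)|<1$ off $\Omega$
and $\inf|P(1/\lambda)|>1$ on $\Sigma\setminus\{0\}$. For large $k$, the
function $\psi(\lambda)=\lambda P(1/\lambda)^{-k}$ satisfies
\[
\Sigma\subset V:=\{|\psi|<1/2\},\qquad\{|\psi|\le1\}\subset\Omega.
\]
It has the form $\lambda^d/p(\lambda)$ with $\deg p<d$ and $p(0)\ne0$.

Let $Y(w)=Y_0+wY_1$ be the companion matrix of $\lambda^d-wp(\lambda)$, where
$Y_0$ is the upper shift. With $y(\lambda)=(1,\dots,\lambda^{d-1})^T$ we have
$Y(\psi(\lambda))y(\lambda)=\lambda y(\lambda)$. For $|w|\le1$, list the
eigenvalues of $Y(tw)$ as continuous functions $r_1(t),\dots,r_d(t)\in\Omega$
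of $t\in[0,1]$. Define the matrix $R_w(t)$ by
\[
R_w(t)y(\lambda)=\Bigl(\eta^{-k}\prod_{j\le k}(\lambda-r_j(t))\Bigr)_{k=0}^{d-1}.
\]
Then $R_w(t)Y(tw)R_w(t)^{-1}=\diag(r_j(t))+\eta Y_0$, and
$\|R_w(t)^{\pm1}\|\le c_0$ for some $c_0$ independent of $w$ and $t$.

For integers $m\ge q$, let $s$ be the shift on $\C^{m+q}$ given by $se_0=0$
and $se_k=a_ke_{k-1}$, where $a_k=\min(k/q,\,1,\,(m+q-k)/q)$. Then
$\|[s^*,s]\|\le2/q$. By Lin's theorem that almost normal matrices are near
normal ones \cite{Lin}, we can fix $q$ so that, for every $m$, the matrix $s$
is within $\eta/(c_0^2\|Y_1\|)$ of a normal contraction $\sum w_jP_j$. Here
the $P_j$ are orthogonal rank one projections. Put
\[
R(t)=\sum_jR_{w_j}(t)\otimes P_j,\qquad
\beta(t)=R(t)(Y_0\otimes1+tY_1\otimes s)R(t)^{-1}.
\]
Each $\beta(t)$ is similar to a block triangular matrix with diagonal blocks
$Y_0$, so it is nilpotent. In a fixed orthonormal basis it is within $2\eta$
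of the diagonal matrix of the eigenvalue paths. These paths start at $0$, and
$\beta(0)=\eta Y_0\otimes1$. Precede $\beta$ by the segment from $0$ to
$\beta(0)$, on which all $\gamma_j$ are zero, and reparametrize.

Finally let $g(w)=\sum_{k\le m}w^ke_k/(a_1\cdots a_k)$. For $|w|\le1/2$ we
have $\|g(w)\|\le2q^q$ and $\|(s-w)g(w)\|\le q^q2^{-m}$. Take $m$ large, and
set
\[
h(\lambda)=R(1)\bigl(y(\lambda)\otimes g(\psi(\lambda))\bigr),\qquad
\ell=(e_0\otimes e_0)^*R(1)^{-1}.\qedhere
\]
\end{proof}

We say that $y$ has \emph{reducing eigenvalues} $\Lambda$, a finite set, if
there are pairwise orthogonal non-zero $b_\lambda\in\A_+$ with
$yb_\lambda=b_\lambda y=\lambda b_\lambda$ for $\lambda\in\Lambda$.

\begin{proposition}\label{core}
Let $x$ be $\Sigma$-admissible and let $\eta>0$. Suppose $\|x-y\|\le\eta$,
where $y$ has reducing eigenvalues $\Lambda\ni0$ and
$\Sigma\subset\Lambda^\eta$. Suppose also that $xb=bx=0$ for some non-zero
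positive $b\in\her(b_0)$. Then $\dist(x,\Nil)\le13\eta$.
\end{proposition}

\begin{proof}
Assume $\|b\|=1$. Let $\B$ be the two-sided annihilator of $b$. The element
$a=(1-2b)_+$ acts as a unit on $\B$ and is orthogonal to $b'=(2b-1)_+\ne0$.
Take $V$ and $c$ from Lemma~\ref{matrices}, and choose $r>0$ with
$\Sigma^{2r}\subset V$. Let $\Gamma$ be a cycle in $V\setminus\Sigma^{2r}$
with winding number $1$ about $\Sigma^{2r}$ and $0$ about points outside $V$.

In the tracial case, tensor with $\Z$ and take $n=(n_i)$ from
Proposition~\ref{tracial}. In the infinite case put $n=0$. We work with
matrices over $\ell^\infty(M(\A\otimes\K))$, in which $x$ and $a$ are constant
sequences. A sequence will be called nilpotent if each of its terms is. Put
$f=x-n\in\J$.

\smallskip
\emph{Step 1: polynomial approximation.} The function
\[
F(\lambda)=1+f(\lambda-x)^{-1}=(1-n/\lambda)(1-x/\lambda)^{-1}
\]
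is holomorphic on $W=\widehat\C\setminus\Sigma^r$, takes invertible values in
$1+\J$, and has $F(\infty)=1$. Each value is a product of exponentials of
elements of $\J$. This follows from Lemma~\ref{K1} in the tracial case, and
from admissibility in the infinite case.

Since $\Sigma^r$ is connected, each component of $W$ is conformally a disc. So
each component contracts to a point through holomorphic self-maps; for the
component containing $\infty$ we take these maps to fix $\infty$. The set
$W'=\widehat\C\setminus\Sigma^{2r}$ is relatively compact in $W$. Composing
$F$ with the contractions and subdividing, we obtain
$F=e^{a_1}\cdots e^{a_k}$ on $W'$, where the $a_j:W'\to\J$ are holomorphic and
vanish at $\infty$.

Fix $\delta>0$ with $c^2\delta\,{\rm length}(\Gamma)<\eta/10$. For large $L$
the function
\[
F_1=\prod_j\bigl(e^{a_j}\oplus e^{-a_j/L}1_L\bigr)
\]
satisfies $\sup_\Gamma\|F_1^{-1}(F\oplus1_L)-1\|<\delta$. Moreover $F_1^{-1}$
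is a product of matrices $\diag(g,g^{-1})$, each placed in two coordinates,
with $g=e^{-a_j/L}$. In terms of elementary matrices,
\[
\diag(g,g^{-1})=e_{12}(g)\,e_{21}(-g^{-1})\,e_{12}(g)\,
e_{12}(-1)\,e_{21}(1)\,e_{12}(-1).
\]
The complement of $W'$ is connected and contains $0$. By Runge's theorem,
$g-1$ and $g^{-1}-1$ can be approximated uniformly on $\Gamma$ by polynomials
in $1/\lambda$ with coefficients in $\J_0$ and no constant term. Substituting
these approximations gives
\[
G(\lambda)=1+\sum_{j=1}^mg_j\lambda^{-j},\qquad g_j\in M_{L+1}(\J_0),
\]
such that $G^{-1}$ is also a polynomial in $1/\lambda$ and
\begin{equation}\label{runge}
\sup_\Gamma\|G(F\oplus1_L)-1\|<\delta .
\end{equation}

Now replace $f$ by a nearby element of $\J_0\cap\ell^\infty(\B)$, and replace
$x$ by $n+f$. We do this so that $x$ moves by less than $\eta/10$, its
spectrum stays in $\Sigma^{2r}$, and \eqref{runge} remains true. This $x$ is
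used until the end of Step 3.

\smallskip
\emph{Step 2: realization.} Put $u=(a,0,\dots,0)$ and $v=(f,0,\dots,0)^T$, of
length $L+1$. Then $uv=f$ and $1+v(\lambda-x)^{-1}u=F\oplus1_L$.

Let $\epsilon$ be a small positive multiple of $(\sum g_j^*g_j)^{1/4m}$. We
can factor $g_j=c_j\epsilon^j$ with $c_j\in M_{L+1}(\J_0)$. Let $\alpha$ be
the $m\times m$ block matrix with $\epsilon$ just below the diagonal and zeros
elsewhere. Put $\iota=(\epsilon,0,\dots,0)^T$ and $\pi=(c_1,\dots,c_m)$. With
$R=(\lambda-\alpha)^{-1}$ we have $G=1+\pi R\iota$. Hence
\[
(\lambda-\alpha+\iota\pi)^{-1}=R-R\iota G^{-1}\pi R
\]
is a polynomial in $1/\lambda$, so $\alpha-\iota\pi$ is nilpotent. Define
\[
\hat x=\begin{pmatrix}x&0\\ \iota v&\alpha\end{pmatrix},\quad
\hat u=\begin{pmatrix}u\\ \iota\end{pmatrix},\quad
\hat v=\begin{pmatrix}v&\pi\end{pmatrix},\quad
\hat n=\hat x-\hat u\hat v=\begin{pmatrix}n&-u\pi\\0&\alpha-\iota\pi\end{pmatrix}.
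\]
Then $\hat n$ is nilpotent and $\sigma(\hat x)\subset\Sigma^{2r}$. We have
$\|\hat x-x\oplus0\|<\eta/10$ if $\epsilon$ is small enough, and
\begin{equation}\label{transfer}
\hat v(\lambda-\hat x)^{-1}\hat u=G(F\oplus1_L)-1 .
\end{equation}

\smallskip
\emph{Step 3: a nilpotent close to $x\oplus(\text{normal})$.} Fix $t>0$ with
$tc\|\hat u\|<\eta/10$. For $\kappa>0$ take $\beta,\gamma_j,h,\ell$ from
Lemma~\ref{matrices}, and put
\[
X=\bigl(\hat v\,h_j(\hat x)\bigr)_{j=1}^N
=\frac1{2\pi i}\int_\Gamma h(\lambda)\otimes\hat v(\lambda-\hat x)^{-1}\,d\lambda .
\]
This column has entries in $\J_0$, and $\ell X=\hat v$. By \eqref{runge} and
\eqref{transfer}, $c\|X\hat u\|<\eta/10$. Also
$\|\beta(1)X-X\hat x\|\le C\kappa$, where $C$ depends only on $\hat x$,
$\hat v$ and $\Gamma$. Fix $\kappa$ with $C\kappa<t\eta/10$.

Let $e\in M_{L+1}(\J_0)$ be a positive contraction that is nearly a left unit
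for the blocks of $X$. Put $\ell_e=\ell\otimes e$ and
$x'=\hat n+\hat u\ell_eX$. We can choose $e$ so that
\[
\|x'-\hat x\|<\eta/10,\qquad\|\beta(e)X-Xx'\|<t\eta/10,
\]
where $\beta(e)$ is defined by functional calculus. Since $\beta(e)^N=0$, the
matrix
\[
\begin{pmatrix}1&0\\-X&1\end{pmatrix}
\begin{pmatrix}\hat n&\hat u\ell_e\\0&\beta(e)\end{pmatrix}
\begin{pmatrix}1&0\\X&1\end{pmatrix}
=\begin{pmatrix}x'&\hat u\ell_e\\ \beta(e)X-Xx'&\beta(e)-X\hat u\ell_e\end{pmatrix}
\]
is nilpotent. Conjugating it by $\diag(t,1)$ gives a nilpotent $T$ such that,
for the original $x$,
\begin{equation}\label{stable}
\|T-x\oplus0\oplus\diag(\gamma_j(e))\|\le3\eta .
\end{equation}

Write $T$ as a $2\times2$ block matrix whose first coordinate is that of $x$.
The blocks $T_{12},T_{21},T_{22}$ have entries in $\J_0$. The first row of $T$
has $a$ as a left factor. The first column is fixed by right multiplication by
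$a$, because the first column of $\hat v(\lambda-\hat x)^{-1}$ is
$G(\lambda)v(\lambda-x)^{-1}$. Hence $T_i\in\her(a\oplus E_i)$ for all $i$,
where
\[
E=T_{12}^*T_{12}+T_{21}T_{21}^*+T_{22}^*T_{22}+T_{22}T_{22}^*+(0\oplus e^{\oplus N})
\]
is a positive matrix over $\J_0$.

\smallskip
\emph{Step 4: absorbing the normal summand.} Choose $0=t_0<\dots<t_K=1$ so
that every $\gamma_j$ oscillates by at most $\eta$ on each subinterval. Choose
$\mu_{jk}\in\Lambda$ within $2\eta$ of $\gamma_j(t_k)$, with $\mu_{j0}=0$.
Choose pairwise orthogonal non-zero positive elements $d_0\in\her(b')$ and
$d_{jk}\in\her(b_{\mu_{jk}})$ for $k\ge1$. This is possible because non-zero
hereditary subalgebras of $\A$ are infinite-dimensional.

Fix a large $i$. By \eqref{embed}, $E_i=z^*z$ with $zz^*\in\her(d_0)$. The
polar decomposition of the row $(a^{1/2},z)$ gives a $*$-homomorphism
$\her(a\oplus E_i)\to\A$ which is the identity on $\her(a)$. It sends the
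$j$th copy of $e_i$ to $z_{j0}z_{j0}^*\in\her(d_0)$, where
$z_{j0}^*z_{j0}=e_i$. By \eqref{stable}, it sends $T_i$ to a nilpotent within
$4\eta$ of
\[
y'=y+\sum_j\gamma_j(z_{j0}z_{j0}^*).
\]

Again by \eqref{embed}, for $k\ge1$ there are $z_{jk}$ with
$z_{jk}^*z_{jk}=e_i$ and $z_{jk}z_{jk}^*\in\her(d_{jk})$. The formulas
$\rho_j({\rm id}\otimes e_{kl})=z_{jk}z_{jl}^*$ define $*$-homomorphisms
$\rho_j:C_0((0,1],M_{K+1})\to\A$ with orthogonal ranges. On the range of
$\rho_j$, the element $y$ acts on both sides as the scalar matrix
$D_j=\diag(\mu_{j0},\dots,\mu_{jK})$.

Let $U(s)$, $0\le s\le1$, be a path of unitaries with $U(0)=1$ which, during
$[t_{k-1},t_k]$, interchanges coordinates $k-1$ and $k$ by a rotation. Since
$|\mu_{jk}-\mu_{j,k-1}|\le5\eta$, and $|\gamma_j(s)-\mu_{jk}|\le3\eta$ on that
interval,
\[
\|U(s)(D_j+\gamma_j(s)e_{00})U(s)^*-D_j\|\le8\eta .
\]
So the unitary $1+\sum_j\rho_j(U-1)$ conjugates $y'$ to within $8\eta$ of $y$.
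Thus $\dist(y,\Nil)\le12\eta$, and the proposition follows.
\end{proof}

\subsection{Reducing eigenvalues}
It remains to arrange the extra hypotheses of Proposition~\ref{core}. In this
subsection $x$ satisfies the conditions of Theorem A or B, and
$\Sigma=\sigma(x)$. We fix $\eta>0$ and a finite set $\Lambda$ with
$0\in\Lambda\subset\Sigma\subset\Lambda^\eta$.

\begin{lemma}\label{eigen}
Let $0<\epsilon<1$. After tensoring with $\Z$ in the tracial case, there are
$x_1,w$ and an invertible $S$ such that
\[
\|x-x_1\|\le2\epsilon\|x\|,\qquad\|S^{\pm1}\|\le1+1/\epsilon,\qquad\|w\|\le\eta,
\]
and the element $x_2=Sx_1S^{-1}$ has the following properties. It is
$\Sigma^\eta$-admissible, $\sigma(x_2+zw)\subset\Sigma^\eta$ for $|z|\le2$,
and $y=x_2+w$ has reducing eigenvalues $\Lambda$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. We shall find contractions $s_\lambda$, $\lambda\in\Lambda$,
such that:
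\begin{itemize}
\item[(i)] $s_\lambda s_\mu=0$ for all $\lambda,\mu$;
$s_\lambda^*s_\mu=s_\lambda s_\mu^*=0$ for $\lambda\ne\mu$; and
$s_\lambda s_\lambda^*$ acts as a unit on some non-zero positive element;
\item[(ii)] $\|(x-\lambda)s_\lambda^*\|\le\kappa$ and
$\|s_\lambda^*(x-\lambda)\|\le\kappa$;
\item[(iii)] with $x_1=x-\epsilon\sum(x-\lambda)s_\lambda$, the element
$k(\zeta)=(\zeta-x)^{-1}(x_1-x)$ has $\|k(\zeta)^2\|\le1/2$ for all
$\zeta\notin\Sigma^\eta$.
\end{itemize}
Let $\varphi\ge0$ be continuous and supported in $[0,\kappa/2]$, with
$\varphi(0)=1$. By (1), the elements $a_\lambda=\varphi(|x-\lambda|)$ and
$a'_\lambda=\varphi(|(x-\lambda)^*|)$ are non-zero.

In the tracial case, simplicity and functional calculus give a contraction
$r_\lambda\in\overline{a'_\lambda\A a_\lambda}$ such that
$r_\lambda r_\lambda^*$ acts as a unit on a non-zero positive element. The
algebra $\Z$ contains a cone over $M_{2|\Lambda|}$, hence contractions
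$n_\lambda$ satisfying (i). Put $s_\lambda=r_\lambda\otimes n_\lambda$. Then
(i) and (ii) hold, and $k(\zeta)^2=0$. The range projection $q$ of
$1\otimes\sum n_\lambda$ commutes with $x$, and $x_1-x=q(x_1-x)(1-q)$. So
$x_1$ inherits (3) from $x$.

In the infinite case we use the following observation. Given non-zero
projections $p,q$ and $a\in\A$, there are non-zero subprojections $p',q'$ with
$\|p'aq'\|$ as small as we wish. If $qa^*paq$ is not invertible in $q\A q$,
take $q'$ in a small spectral subalgebra of it. Otherwise take any non-zero
$q'<q$, and let $p'$ be $p$ minus the range projection of $paq'$; this is
non-zero because $paq$ is bounded below on $q$.

Start with non-zero projections $p_\lambda\in\her(a_\lambda)$ and
$q_\lambda\in\her(a'_\lambda)$. By finitely many applications of the
observation, make them nearly pairwise orthogonal, and make all
$p_\lambda aq_\mu$ small for $a$ in the precompact set
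$\{(\zeta-x)^{-1}(x-\mu):\zeta\notin\Sigma^\eta\}$. Perturb them slightly to
be orthogonal. Let $s_\lambda$ be a non-zero partial isometry from a
subprojection of $p_\lambda$ onto a subprojection of $q_\lambda$. Then
(i)--(iii) hold.

In both cases $\zeta-x_1=(\zeta-x)(1-k(\zeta))$. Hence $x_1$ is
$\Sigma^\eta$-admissible, and its resolvent is bounded off $\Sigma^\eta$
independently of $\kappa$. Put $s=\sum s_\lambda$ and
$S=1-\epsilon^{-1}s^*$, so that $S^{-1}=1+\epsilon^{-1}s^*$.

Choose non-zero positive contractions $h_\lambda,b_\lambda$ with
$s_\lambda s_\lambda^*h_\lambda=h_\lambda$ and
$h_\lambda b_\lambda=b_\lambda$. By (i),
\[
(x_1-\lambda)S^{-1}h_\lambda=\epsilon^{-1}(x-\lambda)s_\lambda^*h_\lambda,\qquad
h_\lambda S(x_1-\lambda)=h_\lambda s_\lambda s_\lambda^*(x-\lambda)(1-\epsilon s).
\]
By (ii), $(x_2-\lambda)h_\lambda$ and $h_\lambda(x_2-\lambda)$ therefore have
norm $O(\kappa)$. With $h=\sum h_\lambda$, the element
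\[
y=(1-h)x_2(1-h)+\sum_\lambda\lambda(2h_\lambda-h_\lambda^2)
\]
satisfies $yb_\lambda=b_\lambda y=\lambda b_\lambda$ and
$\|y-x_2\|=O(\kappa)$. Put $w=y-x_2$ and take $\kappa$ small.
\end{proof}

In the tracial case $y$ need not be admissible, since $w$ changes the
determinants. We correct this by averaging inside $\Z$.

\begin{lemma}\label{room}
In the tracial case, take $x_2,w,y$ and the $b_\lambda$ from
Lemma~\ref{eigen}. There is a $\Sigma^{7\eta}$-admissible $x'\in\A\otimes\Z$
such that $\|x'-y\otimes1\|\le9\eta$ and $x'b=bx'=0$ for some non-zero
positive $b\in\her(b_0\otimes1)$.
\end{lemma}

\begin{proof}
We may assume that $b_0$ is a contraction acting as a unit on a non-zero
positive element $b_0'$.

There is a continuous $g:[0,1]\to\{|z|\le2\}$, equal to $1$ on an interval,
with $\int g^k=0$ for all $k\ge1$. Indeed, let $\nu$ be a small multiple of
the measure $\delta_1+(2-r)\,dr$ on $[1,2]$. Its sweep onto the circle $|z|=2$
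has a continuous density $\varphi<1$ with respect to $dm$. The probability
measure $\nu+(1-\varphi)\,dm$ annihilates every $z^k$ with $k\ge1$. Use it to
parametrize the curve that runs from $1$ to $2$ and then once round the
circle.

Let $t,s,\omega,\zeta$ be independent random variables, realized as continuous
functions on a cube. Here $t$ and $s$ are uniform on $[0,1]$, $\omega$ is
uniform on the unit circle, and $\zeta$ is uniform on the unit disc. For a
small $\theta>0$, define $x'\in\A\otimes\Z$ by (Z2) as the function
\[
x'=x_2+Zw+r(t)\zeta\,(1-\chi(t,s)b_0),\qquad
Z=\alpha_1(t)\omega+\alpha_2(t)g(s),
\]
with the following continuous coefficients.
\begin{itemize}
\item For $t\le1-2\theta$ we have $\alpha_1=2$, $\alpha_2=0$ and $r=6\eta$.
\item On $[1-2\theta,1-\theta]$ we have $\alpha_2=0$, while $\alpha_1$
decreases to $0$ and $r$ decreases to $\eta$.
\item For $t\ge1-\theta$ we have $\alpha_1=0$ and $r=\eta$, while $\alpha_2$
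increases from $0$ and equals $1$ near $t=1$.
\item The function $0\le\chi\le1$ is supported where $\alpha_2(t)=g(s)=1$, and
equals $1$ on some rectangle.
\end{itemize}
The norm estimate is clear. For $b$ take $b_0'$ times a bump function
supported in the rectangle. Since $b_0$ commutes with $y$, every value of $x'$
has spectrum in $\Sigma^{7\eta}$, and in $\Sigma^{2\eta}$ when
$t\ge1-\theta$.

Let $\lambda\notin\Sigma^{7\eta}$. Join $x'$ to $x_2$ by first scaling $\zeta$
to $0$ and then scaling $Z$ to $0$. Along the resulting path from
$1-x'/\lambda$ to $1-x_2/\lambda$, the trace of the logarithmic derivative is
the mean of a power series without constant term, first in $\zeta$ and then in
$Z$. For each fixed $t$, all positive powers of $\zeta$ and of $Z$ have mean
zero. Hence $1-x'/\lambda\in SL(\A\otimes\Z)$.

It remains to check (3). Fix $\tau\in T(\A)$ and $\lambda\ne0$. Let
$u_t(\lambda)$ be the mean of $\log\Delta_\tau(x'-\lambda)-\log|\lambda|$ over
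$s,\omega,\zeta$. We need $\int_0^1u_t(\lambda)\,dt\ge0$. For $t\le1-\theta$,
subharmonicity gives $u_t\ge0$. For $t\ge1-\theta$ and
$\lambda\notin\Sigma^{2\eta}$, the preceding paragraph gives
$u_t(\lambda)=0$. So it suffices to find $C,c_0>0$, independent of $\theta$
and $\tau$, such that on $\Sigma^{2\eta}\setminus\{0\}$
\[
u_t\ge-C\quad(t\ge1-\theta),\qquad u_t\ge c_0\quad(t\le1-2\theta),
\]
and then to take $\theta$ small.

The mean of $\log|\cdot|$ over any disc of radius $R$ is at least
$\log R-1/2$. Integrating against Brown measures gives the first bound where
$\chi=0$. Where $\chi\ne0$, split $x'$ by the support projection of $b_0$. On
its complement the same argument applies. On the support,
$x'=\eta\zeta(1-\chi b_0)$, whose contribution is non-negative.

For the second bound, let $v(\lambda)$ be the mean over $\omega$ of
$\log\Delta_\tau(x_2+2\omega w-\lambda)$. The function $v-\log|\cdot|$ is
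non-negative and subharmonic off $0$. Moreover $u_t(\lambda)+\log|\lambda|$ is
the mean of $v$ over the disc of radius $6\eta$ about $\lambda$. If
$|\lambda|\le3\eta$, this gives $u_t(\lambda)\ge\log2-1/2>0$.

Otherwise $|\lambda-\mu|\le3\eta$ for some non-zero $\mu\in\Lambda$. Put
$r_0=\min(3\eta,|\mu|/2)$. The sub-mean inequality on the disc of radius $r_0$
about $\mu$ gives
\[
u_t(\lambda)\ge(r_0/6\eta)^2\,(v(\mu)-\log|\mu|).
\]
Let $p$ be the support projection of $b_\mu$. Since $(x_2+w-\mu)p=0$,
\[
x_2+zw-\mu=\bigl[(x_2+zw-\mu)(1-p)+wp\bigr]\bigl[1-p+(z-1)p\bigr].
\]
Take $\log\Delta_\tau$ and average over $|z|=2$. Subharmonicity for the first
factor yields
\[
v(\mu)\ge\log\Delta_\tau(x_2-\mu)+\tau(p)\log2
\ge\log|\mu|+d_\tau(b_\mu)\log2 .
\]
As $\inf_\tau d_\tau(b_\mu)>0$ and $\Lambda$ is finite, the second bound
follows.
\end{proof}

\medskip
{\it Proof of Theorems A and B.} Suppose $x$ is a limit of nilpotents. A
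component of the spectrum cannot disappear under small perturbations, so
$\sigma(x)$ is connected and contains $0$. Each $x-\lambda$ is a limit of
invertibles, so it is invertible as soon as it is one-sided invertible.
Condition (2) holds because $SL(\A)$ is relatively closed and contains
$1+\Nil$. Condition (3) holds because $\Delta_\tau$ is upper semicontinuous
and $\Delta_\tau(n-\lambda)=|\lambda|$ for nilpotent $n$.

Conversely, suppose the conditions hold. By (Z3) we are in the tracial case or
the infinite case. Given $0<\epsilon<1$ and $\eta>0$, apply
Lemma~\ref{eigen}.

In the infinite case, the segment from $x_2$ to $y$ shows that $y$ is
$\Sigma^\eta$-admissible. Apply Proposition~\ref{core} to $y$ itself, with
$b=b_0$ and with $2\eta$ in place of $\eta$. In the tracial case, apply it to
the element $x'$ of Lemma~\ref{room}, with $9\eta$ in place of $\eta$.

In both cases $\dist(x_2,\Nil)\le130\eta$. Since $\Nil$ is invariant under
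similarity,
\[
\dist(x,\Nil)\le2\epsilon\|x\|+130(1+1/\epsilon)^2\eta .
\]
Let $\eta\to0$ and then $\epsilon\to0$. \qed

\medskip
When there are enough projections, the criterion simplifies.

\begin{corollary}
Let $\A$ be as in Theorem A, with traces and of real rank zero; for instance,
a UHF algebra or an irrational rotation algebra. Then $x\in\A$ is a limit of
nilpotents if and only if $\sigma(x)$ is connected and contains $0$,
$[x-\lambda]=0$ in $K_1(\A)$ for $\lambda\notin\sigma(x)$, and
\[
\Delta_\tau(x-\lambda)\ge|\lambda|\qquad(\lambda\in\C,\ \tau\in T(\A)),
\]
with equality for $\lambda\notin\sigma(x)$.

In particular, a normal element $x$ of a UHF algebra, with spectral measure
$\mu$, is a limit of nilpotents if and only if $\sigma(x)$ is connected and
contains $0$, and $\mu$ satisfies \eqref{J} with equality off $\sigma(x)$.
\end{corollary}

\begin{proof}
Suppose $g\oplus1=\prod e^{a_j}$ and $\Delta_\tau(g)=1$ for all $\tau$. Then
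$\tau\mapsto\tau(\sum a_j)$ is purely imaginary. The image of $K_0(\A)$ is
dense in the continuous affine functions on $T(\A)$
\cite[Theorem 7.2]{Rordam}. So we can make this function uniformly small by
inserting a factor $e^{2\pi ip}e^{-2\pi iq}=1$, with $p,q$ projections. Thus
$g\in SL(\A)$, and Theorem A applies.
\end{proof}

\begin{remark}\label{example}
The simplified criterion fails in $\Z$. Let $m_0$ and $m_1$ be normalized area
on the discs of radius $4$ about $0$ and $2\pi i$. The discs overlap. By (Z2)
and the Oxtoby--Ulam theorem \cite{OU}, there are normal elements
$z_0,z_1\in\Z$ with spectral measures $m_0$ and $(m_0+m_1)/2$, whose spectra
are the supports of these measures. The normal elements $x_j=1-e^{z_j}$ have
the same spectrum and the same spectral measure, and $K_1(\Z)=0$.

By Theorem A, $z_0$ is a limit of nilpotents, and hence so is $x_0$. On the
other hand $1\notin\sigma(x_1)$, and $1-x_1=e^{z_1}$ has determinant
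$\tau(z_1)=\pi i$ modulo $2\pi i\,\tau(K_0(\Z))=2\pi i\mathbb Z$. So $x_1$
violates (2) and is not a limit of nilpotents.
\end{remark}

Our argument does not decide whether $\Z$-stability in Theorem A can be
weakened to strict comparison for infinite-dimensional $\A$, which would cover
$C^*_r(\mathbb F_2)$. It also leaves open Shulman's question for non-simple
algebras.

\end{document}
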